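\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sA}{\mathscr{A}}\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}\newcommand{\sI}{\mathscr{I}}
\newcommand{\sP}{\mathscr{P}}\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\ls}{\leqslant}\newcommand{\gs}{\geqslant}

\begin{document}

\title{\bf Intersection Theorems for Multisets with Arbitrary Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k>t$ be positive integers and let $M$ be a multiset with $n$ distinct elements and arbitrary multiplicities. A family of $k$-multisets of $M$ is $t$-intersecting if any two members share $t$ elements counted with repetition, and strongly $t$-intersecting if they share $t$ distinct elements. We first reduce both problems to a weighted problem on sets, by dividing the generating function of $M$ by polynomials that need not be factors of it. We then prove a complete intersection theorem for every $M$ with $n\gs 7k$. It gives the maximum size of a strongly $t$-intersecting family, and a bound for $t$-intersecting families that is attained when the largest multiplicities are nearly equal. Finally we determine, up to an additive constant, how large $n$ must be for a $t$-star to be a largest $t$-intersecting family in every $M$. The answer is $\max\{(t+1)(k-t+1),\,(t+2)(k-t)\}$. In particular, the Erd\H{o}s--Ko--Rado threshold for arbitrary multisets is $3k+O(1)$ rather than $2k$.
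\end{abstract}

\section{Introduction}

\subsection{Notations}

Throughout, $k>t\gs1$ are integers, $d:=k-t$, and
\[M:=\{m_1\cdot 1,\ldots,m_n\cdot n\},\qquad m_1\gs\cdots\gs m_n\gs 1.\]
The $m_i$ are finite; an element that may be repeated without restriction is given multiplicity $k$. A \textbf{\emph{multiset}} of $M$ is identified with an integer vector $A=(A_1,\ldots,A_n)$ with $0\ls A_i\ls m_i$. Its size is $|A|=\sum A_i$, its \textbf{\emph{support}} is $A\cap[n]=\{i:A_i>0\}$, and $|A\cap B|=\sum\min\{A_i,B_i\}$. The multisets of size $k$ form the family $\binom Mk$. They correspond to the divisors of $p_1^{m_1}\cdots p_n^{m_n}$ with $k$ prime factors.

A family $\sA\subseteq\binom Mk$ is \textbf{\emph{$t$-intersecting}} if $|A\cap B|\gs t$ for all $A,B\in\sA$, and \textbf{\emph{strongly $t$-intersecting}} if $|A\cap B\cap[n]|\gs t$ for all $A,B\in\sA$. The two notions agree when $t=1$. For $T\in\binom Mt$, the family $\sS(T):=\{A\in\binom Mk:T\subseteq A\}$ is a \textbf{\emph{$t$-star}}. The \textbf{\emph{Frankl families}} are
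\[\sF_s:=\Big\{A\in\binom Mk:\ |A\cap[t+2s]|\gs t+s\Big\},\qquad 0\ls s\ls d,\quad t+2s\ls n.\]
They are strongly $t$-intersecting.

For a power series $R$, we write $R_j$ or $[x^j]R$ for the coefficient of $x^j$, which is $0$ if $j<0$. The letter $P$ is an exception: we put
\[P_a:=1+x+\cdots+x^a,\qquad Z:=P_{m_1}\cdots P_{m_n}.\]
Thus $|\binom Mk|=Z_k$.

\subsection{Background}

\subsubsection{Sets}

Erd\H{o}s, Ko and Rado \cite{EKR} showed that for $M=[n]$ a $t$-star is a largest $t$-intersecting family once $n$ is large, and that $n\gs2k$ suffices when $t=1$. The exact range was found by Frankl for $t\gs15$ and by Wilson in general.

\begin{thm}[Frankl \cite{F78}; Wilson \cite{W}]\label{FW}
Let $M=[n]$ and $n\gs(t+1)(k-t+1)$. Then every $t$-intersecting family in $\binom Mk$ has at most $|\sF_0|$ members.
\end{thm}

Smaller values of $n$ are covered by the complete intersection theorem.

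\begin{thm}[Ahlswede and Khachatrian \cite{AK97}]\label{AK}
Let $M=[n]$ and $n\gs 2k-t$. Then every $t$-intersecting family in $\binom Mk$ has at most $\max_s|\sF_s|$ members.
\end{thm}

A second proof appears in \cite{AK99}, and a version for biased measures in \cite{Fil}.

\subsubsection{Multisets with equal multiplicities}

When repetition is unrestricted, Meagher and Purdy \cite{MP11} settled the case $t=1$. F\"uredi, Gerbner and Vizer \cite{FGV} proved that the conclusion of Theorem \ref{AK} persists for $n\gs2k-t$, and that $t$-stars are optimal for $n\gs t(k-t)+2$. The extremal families are described in \cite{MP16}. A common bound on the multiplicities was treated by Liao, Lv, Cao and Lu.

\begin{thm}[Liao, Lv, Cao and Lu \cite{LLCL}]\label{LL}
Let $t=1$, $m_1=\cdots=m_n=m$ and $n\gs k+\lceil k/m\rceil$. Then every intersecting family in $\binom Mk$ has at most $|\sF_0|$ members.
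\end{thm}

The same authors proved a Hilton--Milner theorem in this setting \cite{LLCL2}. Strongly $t$-intersecting families, again with equal multiplicities, were studied by Engel and Frankl \cite{EF}. Bey and Engel \cite{BE} found their maximum size asymptotically when $k$ is proportional to $n$.

In all of these results the elements of $[n]$ are interchangeable. For instance, the proof of Theorem \ref{LL} uses that the number of $k$-multisets with a given support depends only on the size of that support. We know of no sharp result for unequal multiplicities.

\subsection{Main results}

We allow arbitrary multiplicities and arbitrary $t$. Write down the numbers $m_i,m_i-1,\ldots,1$ for every $i\in[n]$, and arrange them all as $\rho_1\gs\rho_2\gs\cdots$. These are the \textbf{\emph{labels}} of $M$. Define
\[B_s:=[x^k]\ \frac{Z}{P_{\rho_1}\cdots P_{\rho_{t+2s}}}\sum_{\substack{I\subseteq[t+2s]\\ |I|\gs t+s}}\ \prod_{i\in I}(P_{\rho_i}-1).\]
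By Lemma \ref{basic} below, $B_0$ is the size of a $t$-star, and $B_s=|\sF_s|$ whenever $m_1\ls m_{t+2s}+1$. Our first result is the counterpart of Theorem \ref{AK}.

\begin{thm}\label{complete}
Let $M$ be any multiset with $n\gs7k$ distinct elements, and let $\sA\subseteq\binom Mk$.
\begin{itemize}
\item[\rm(a)] If $\sA$ is strongly $t$-intersecting, then $|\sA|\ls\max_{0\ls s\ls d}|\sF_s|$.
\item[\rm(b)] If $\sA$ is $t$-intersecting, then $|\sA|\ls\max_{0\ls s\ls d}B_s$. This bound is attained if the maximum occurs at $s=0$ or at an $s$ with $m_1\ls m_{t+2s}+1$.
\end{itemize}
\end{thm}

Our second result is the counterpart of Theorem \ref{FW}. Put $\varepsilon_1=2$, $\varepsilon_t=7$ for $2\ls t\ls7$, and $\varepsilon_t=0$ for $t\gs8$.

\begin{thm}\label{star}
Let $M$ be any multiset with
\begin{equation}\label{range}
n\gs\max\{(t+1)(k-t+1),\ (t+2)(k-t)+\varepsilon_t\}
\end{equation}
distinct elements. If $\sA\subseteq\binom Mk$ is $t$-intersecting, then $|\sA|$ is at most the size of a largest $t$-star. When the inequality \eqref{range} is strict, only $t$-stars attain this size.
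\end{thm}

Both terms in \eqref{range} are needed. Let $N(k,t)$ be the least integer such that some $t$-star is optimal in every $M$ with $n\gs N(k,t)$. Theorem \ref{star} and Remark \ref{sharp} determine $N(k,t)$ up to an additive error of at most $9$, and of at most $2$ when $t\gs8$. They determine it exactly when $t\gs 8$ and $k\ls 2t+1$. For $t=1$ they give $3k-6\ls N(k,1)\ls3k-1$. So although a common multiplicity lowers the threshold $2k$, as Theorem \ref{LL} shows, unequal multiplicities can raise it by about $k$.

\begin{rem}
The constant $7$ is not optimized, and for equal multiplicities the results quoted above reach smaller $n$. If the maximum in Theorem \ref{complete}(b) occurs only at values $s\gs1$ with $m_1>m_{t+2s}+1$, we obtain an upper bound but do not determine the true maximum.
\end{rem}

Section \ref{pre} contains inequalities for coefficients and a weighted intersection theorem for sets. In Section \ref{red} we pass from multisets to weighted sets. Theorems \ref{complete} and \ref{star} are proved in Sections \ref{pf1} and \ref{pf2}.

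\section{Preliminaries}\label{pre}

\subsection{Coefficients}

Remove from $M$, $t$ times in succession, one copy of an element whose current multiplicity is largest. Let $T^*$ be the removed $t$-multiset, and put $Z^*:=\prod_iP_{m_i-T^*_i}$.

\begin{lem}\label{basic}
We have $Z^*=Z\prod_{i\ls t}P_{\rho_i-1}/P_{\rho_i}$ and $B_0=|\sS(T^*)|$. If $\rho_i$ is replaced by $m_i$ in the definition of $B_s$, the result is $|\sF_s|$. In particular $B_s=|\sF_s|$ when $m_1\ls m_{t+2s}+1$.
\end{lem}

\begin{proof}
The $i$-th removal lowers a multiplicity from $\rho_i$ to $\rho_i-1$, which gives the formula for $Z^*$. As $P_a-1=xP_{a-1}$, we get $B_0=Z^*_d=|\sS(T^*)|$. The second assertion counts $\sF_s$ according to $I=A\cap[t+2s]$. If $m_1\ls m_{t+2s}+1$, then $\rho_i=m_i$ for $i\ls t+2s$.
\end{proof}

\begin{lem}\label{prod}
Let $R$ be the product of $N$ factors $P_a$ with $1\ls a\ls\infty$ and a series with non-negative coefficients, where $P_\infty=1/(1-x)$. Then $fR_f\gs(N+1-f)R_{f-1}$ for all $f\gs1$.
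\end{lem}

\begin{proof}
We have $(1+x)P_a'\gs P_a$ coefficientwise, so $(1+x)R'\gs NR$ by the product rule. Compare the coefficients of $x^{f-1}$.
\end{proof}

We shall also divide $Z$ by polynomials that are not among its factors. The next lemma controls the first coefficients of such a quotient. It concerns a real number $\tau\gs3$ and an integer $r\gs1$ with
\begin{equation}\label{H}
(\tau-3)(r+1)\gs t-2,\qquad n\gs(\tau+1)d+(t+2r)\frac{\tau+1}{\tau-1}-1 .
\end{equation}

\begin{lem}\label{quot}
Assume \eqref{H}. Let $a_1,\ldots,a_L$ be positive integers with $1\ls L\ls t+2r+1$. Put $Q=Z/(P_{a_1}\cdots P_{a_L})$ and $S=Q/(1-x)$. Then
\[fS_f>\big((\tau+1)d-f\big)S_{f-1}>0\qquad(1\ls f\ls d).\]
Consequently $Q_f>(\tau-1)(Q_0+\cdots+Q_{f-1})\gs0$ for $0\ls f\ls d$.
\end{lem}

\begin{proof}
Put $\varphi_a=(1+x)P_a'/P_a$. Then $\varphi_\infty=1+2x+2x^2+\cdots$ and
\[\varphi_a=\varphi_\infty-\frac{(a+1)(1+x)x^a}{1-x^{a+1}},\]
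so $\varphi_a\ls\varphi_\infty$ coefficientwise. Moreover
\[[x^j]\,\frac{\varphi_a-1}{1-x}=2j-(a+1)\Big\lfloor\frac{j+1}{a+1}\Big\rfloor-(a+1)\Big\lfloor\frac{j}{a+1}\Big\rfloor\gs0 .\]
Indeed, the two subtracted terms are both at most $j$, unless the first is $j+1$ and the second is $j-a$.

The inequality to be proved implies $S_f>\tau S_{f-1}$, and $S_0=1$. We argue by induction on $f$, so we may assume $S_e>\tau S_{e-1}$ for $1\ls e<f$. Then $Q_0,\ldots,Q_{f-1}>0$. Since $(\varphi_a-1)S=\frac{\varphi_a-1}{1-x}\,Q$, we obtain for every $a$
\[S_{f-1}\ls[x^{f-1}]\varphi_aS\ls[x^{f-1}]\varphi_\infty S<\frac{\tau+1}{\tau-1}S_{f-1}.\]
Now take the coefficient of $x^{f-1}$ in
\[(1+x)S'=\Big(\sum_{i=1}^n\varphi_{m_i}+(\varphi_\infty-\varphi_{a_1})-\sum_{i=2}^L\varphi_{a_i}\Big)S .\]
This gives
\[fS_f+(f-1)S_{f-1}>\Big(n-(t+2r)\frac{\tau+1}{\tau-1}\Big)S_{f-1}\gs\big((\tau+1)d-1\big)S_{f-1},\]
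as required. The last assertion follows from $Q_f=S_f-S_{f-1}$.
\end{proof}

\subsection{Weighted families of sets}

In this subsection $L=t+2r$, and $\sE_s:=\{I\subseteq[L]:|I\cap[t+2s]|\gs t+s\}$ for $0\ls s\ls r$. We abbreviate $I\cup\{i\}$ and $I\setminus\{i\}$ to $I+i$ and $I-i$. Let $\omega$ be a non-negative weight on the subsets of $[L]$ of size at least $t$, extended additively to families. Consider the following conditions, for $i<j$ outside $I$ and whenever the terms are defined:
\begin{itemize}
\item[(W1)] $\omega(I+j)\ls\omega(I+i)$;
\item[(W2)] $\omega(I+j)\gs\frac56\,\omega(I+i)$;
\item[(W3)] adding an element to a set multiplies its weight by at most $\frac15$.
\end{itemize}

A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element not in that member. The usual shifting \cite{EKR} preserves $t$-intersection, and under (W1) it does not decrease the weight. A set $K'$ \emph{dominates} $K$ if $|K'\cap[i]|\gs|K\cap[i]|$ for all $i$. A shifted family that is closed under taking supersets is closed under domination.

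\begin{prop}\label{weighted}
Suppose that $r=1$ and {\rm(W1)} holds, or that $3r<t-1$ and {\rm(W1)--(W3)} hold. Then every $t$-intersecting $\sH\subseteq2^{[L]}$ satisfies $\omega(\sH)\ls\max_{s\ls r}\omega(\sE_s)$.
\end{prop}

Step 1 of the proof is the pushing--pulling method of \cite{AK99}. The averaging that completes that method needs symmetric weights, and Steps 2 and 3 replace it. The idea of testing whether one particular set belongs to a shifted family goes back to \cite{F78}.

\begin{proof}
We may assume that $\sH$ is shifted and has maximum weight. If $r=1$, then $\sH\subseteq\sE_0$ when $\sH$ contains a $t$-set, and $\sH\subseteq\sE_1$ otherwise. So let $3r<t-1$. By adding $\eta5^{-|I|}$ to $\omega(I)$ and letting $\eta\to0$ at the end, we may assume $\omega>0$. Then $\sH$ is closed under taking supersets.

Let $\ell$ be the largest integer such that $\sH$ is invariant under all permutations of $[\ell]$. If $\ell=L$, then $\sH=\sE_r$. Assume $\ell<L$.

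\medskip
\noindent\textbf{Step 1.} Let $\sD_a$ consist of the $I\in\sH$ with $|I\cap[\ell]|=a$ and $\ell+1\notin I$ such that $I-i+(\ell+1)\notin\sH$ for some, and hence all, $i\in I\cap[\ell]$. Let $\sP_a$ consist of all these sets $I-i+(\ell+1)$. Some $\sD_a$ is non-empty, by the choice of $\ell$. The \emph{tail} of a set is its part beyond $\ell+1$.

Suppose that $I'\in\sP_a$, $J\in\sH$ and $|I'\cap J|<t$. We claim that $J\in\sD_{\ell+t-a}$ and that $I'$ and $J$ have disjoint tails. For each $i\in[\ell]\setminus I'$, the set $I=I'-(\ell+1)+i$ lies in $\sH$. Hence $i\in J$, $\ell+1\notin J$ and $|I\cap J|=t$. The set $J-i+(\ell+1)$ meets $I$ in $t-1$ elements, so it is not in $\sH$. If the tails had a common element $j$, then $I-j+(\ell+1)\in\sH$ would meet $J$ in $t-1$ elements. So the tails are disjoint. As $[\ell]\subseteq I\cup J$, we get $|J\cap[\ell]|=\ell+t-a$, proving the claim.

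For $I',J'\in\sP_a$, apply the claim to a set $J=J'-(\ell+1)+i\in\sD_a$, noting that $|I'\cap J|\ls|I'\cap J'|$. We see that $|I'\cap J'|<t$ only if $2a=\ell+t$ and the tails are disjoint. Also, by (W2) and double counting,
\begin{equation}\label{push}
\omega(\sP_a)\gs\frac56\cdot\frac a{\ell-a+1}\,\omega(\sD_a),
\end{equation}
and the same holds for the members with any prescribed tail.

Suppose $\sD_a\ne\emptyset$ and $b:=\ell+t-a\ne a$. Then $(\sH\setminus\sD_b)\cup\sP_a$ is $t$-intersecting, so $\omega(\sP_a)\ls\omega(\sD_b)$. Thus $\sD_b\neq\emptyset$ and $t\ls a,b\ls\ell$. Since $a/(\ell-a+1)\gs t/(2r)>3/2$, inequality \eqref{push} yields $\omega(\sD_a)<\omega(\sD_b)$. Exchanging $a$ and $b$ gives a contradiction.

Therefore $\ell=t+2s$ with $0\ls s<r$, and $\sD_a\ne\emptyset$ for $a=t+s$. Put $\beta=a/(s+1)\gs1+(t-1)/r>4$. Let $q$ be the largest integer smaller than $5\beta/6$, so that $q\gs3$ and $\beta\ls\frac65(q+1)$. Let $V=[L]\setminus[\ell]$, and for $K\subseteq V$ put
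\[W(K)=\sum_{A\in\binom{[\ell]}a}\omega(A\cup K),\qquad \sX=\Big\{K\subseteq V: A\cup K\in\sH\text{ for }A\in\tbinom{[\ell]}a\Big\}.\]
The family $\sX$ is closed under domination within $V$. Let $\sU\subseteq\sX$ be the non-empty family of tails of $\sD_a$. Given an intersecting $\sZ\subseteq\sU$, remove from $\sH$ the members of $\sD_a$ with tails outside $\sZ$, and add the members of $\sP_a$ with tails in $\sZ$. The result is $t$-intersecting. By \eqref{push} and the maximality of $\omega(\sH)$,
\begin{equation}\label{small}
W(\sZ)\ls\frac{W(\sU)}{1+5\beta/6}<\frac{W(\sU)}{q+1}\quad\text{for every intersecting }\sZ\subseteq\sU .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We show that $K_0:=V\cap\{\ell+1+q,\ \ell+1+2q,\ldots\}$ belongs to $\sX$. Suppose not. In this step we rename the element $\ell+1+i$ as $i$, and put $\psi_K(i)=q|K\cap[i]|-i$ for $0\ls i\ls L-\ell-1$.

No $K\in\sU$ is dominated by $K_0$, so $\max\psi_K>0$. The first point $j(K)$ at which this maximum is attained lies in $K$. If $1\notin K$, put $K'=K-j(K)+1$. Then $K'\in\sX$ and $W(K')\gs W(K)$. Divide $\sU$ into
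\[\sZ_1=\{K:1\in K\},\quad\sZ_2=\{K:1\notin K,\ K'\notin\sU\},\quad\sZ_3=\{K:1\notin K,\ K'\in\sU\}.\]

The family $\sZ_1$ is intersecting, and so is $\sZ_2$. Indeed, for $K\in\sZ_2$ the family $\sH$ contains the union of $K'$, the first element of $V$ and any $(a-1)$-subset of $[\ell]$. As $2a-1-\ell=t-1$, the set $K'$ meets every member of $\sU$. Hence $K$ meets every member of $\sU$ that avoids $1$.

The map $K\mapsto K'$ from $\sZ_3$ to $\sZ_1$ is at most $(q-1)$-to-one. To see this, suppose $j(J+i)=i$ and $j(J+i')=i'$, where $i<i'$ lie outside $J$. Then
\[\psi_J(i)\gs\psi_J(i'-1)=\psi_J(i')+1,\qquad\psi_J(i')+q>\psi_J(i-1)=\psi_J(i)+1 .\]
So $0<\psi_J(i)-\psi_J(i')\ls q-2$, and for fixed $J$ there are at most $q-1$ such points. It follows that $W(\sU)\ls qW(\sZ_1)+W(\sZ_2)$, contrary to \eqref{small}.

\medskip
\noindent\textbf{Step 3.} We show that $\omega(\sH)\ls\omega(\sE_s)$. Let $B\cup N\in\sH\setminus\sE_s$, where $B\subseteq[\ell]$, $|B|=a-j$, $j\gs1$ and $N\subseteq V$. Some $a$-subset of $[\ell]$ meets $B$ in $\max\{0,t-j\}$ elements, and $|V|<t$. Hence
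\begin{equation}\label{jint}
|N\cap K|\gs j\quad\text{for all }K\in\sX .
\end{equation}
Let $\nu(i)$ be the number of elements outside $N$ among the first $i$ elements of $V$. By \eqref{jint}, the union of $V\setminus N$ with the first $j-1$ elements of $N$ is not in $\sX$, so it does not dominate $K_0$. Thus $\nu(i)+j\ls i/q$ for some $i$, and therefore
\[h:=\max_i\,(i-2\nu(i))\gs qj .\]

We use the bracketing of Greene and Kleitman \cite{GK}. Write a closing bracket at each element of $N$ and an opening bracket at each element of $V\setminus N$, and match the brackets as usual. Exactly $h$ elements of $N$ are unmatched. Let $N^\circ$ be the set of matched elements of $N$. It has the same matched pairs as $N$, and $N$ is recovered by adding to it the first $h$ unmatched positions. Moreover $V\setminus N$ dominates $N^\circ$, and $V\setminus N\notin\sX$ by \eqref{jint}. So $N^\circ\notin\sX$.

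Let $A\in\binom{[\ell]}a$ contain $B$. Replace $j$ unmatched elements of $N$ by the elements of $A\setminus B$, and delete the other $h-j$. By (W1) and (W3), $\omega(B\cup N)\ls5^{j-h}\omega(A\cup N^\circ)$. Averaging over $A$ and summing over the possible $B$ gives
\[\sum_B\omega(B\cup N)\ls5^{j-h}\frac{\binom aj}{\binom{s+j}j}W(N^\circ)\ls5^{j-h}\beta^jW(N^\circ).\]
Since $\sum_{K\notin\sX}W(K)=\omega(\sE_s\setminus\sH)$, we conclude that
\[\omega(\sH\setminus\sE_s)\ls\sum_{j\gs1}\sum_{h\gs qj}5^{j-h}\beta^j\,\omega(\sE_s\setminus\sH)=\frac54\sum_{j\gs1}(\beta5^{1-q})^j\,\omega(\sE_s\setminus\sH).\]
Finally $\beta5^{1-q}\ls\frac65(q+1)5^{1-q}<\frac15$, so the right side is at most $\omega(\sE_s\setminus\sH)$.
\end{proof}

\section{Reduction to weighted sets}\label{red}

A \textbf{\emph{frame}} is a list of \emph{columns} $(a_1,c_1),\ldots,(a_L,c_L)$ with $1\ls c_i\ls a_i$. Column $i$ has \emph{capacity} $a_i$, \emph{depth} $c_i$, and \emph{labels} $a_i,a_i-1,\ldots,a_i-c_i+1$. A \emph{vector} of the frame is an integer vector $A$ with $0\ls A_i\ls a_i$. Define
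\[Q=\frac Z{P_{a_1}\cdots P_{a_L}},\qquad w(A)=Q_{k-|A|},\qquad\langle A,B\rangle=\sum_i\min\{A_i,B_i,c_i\}.\]
Vectors of size greater than $k$ have weight $0$, and we always discard them. A family $\sG$ of vectors is \textbf{\emph{admissible}} if $\langle A,B\rangle\gs t$ for all $A,B\in\sG$, including $A=B$. Its weight involves only $Q_0,\ldots,Q_d$.

A frame is \textbf{\emph{original}} if its columns are distinct elements of $M$, with their multiplicities as capacities. In that case $Q$ has non-negative coefficients, and $w(\sG)$ is the size of the \emph{lift} of $\sG$, that is, the family of $k$-multisets whose restriction to the columns lies in $\sG$. The lift of an admissible family is $t$-intersecting.

We use three operations. The first imitates, at the level of generating functions, the description of a geometric random variable as a run of independent trials.

\begin{lem}[Splitting]\label{split}
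Replace a column $(a,c)$ with $c\gs2$ by the two columns $(a,1)$ and $(a-1,c-1)$. The labels of the frame do not change, and every admissible family gives an admissible family of the same weight in the new frame. If the new family has a member of size $t$, so does the old one.
\end{lem}

\begin{proof}
Write the coordinate in question last. Replace a member $(H,0)$ by all $(H,0,z)$ with $0\ls z\ls a-1$. Replace a member $(H,j)$ with $j\gs1$ by all $(H,y,j-1)$ with $1\ls y\ls a$. In both cases a member of size $e$ gives one vector of each size $e,\ldots,e+a-1$. Since the new quotient is $Q/P_{a-1}$, the weight is preserved, and the last assertion also follows.

If two old coordinates $j,j'$ are positive, the new columns contribute $1+\min\{j-1,j'-1,c-1\}=\min\{j,j',c\}$ to $\langle\cdot,\cdot\rangle$. Otherwise the old column contributed $0$. So the new family is admissible.
\end{proof}

For the other two operations, order the columns so that column $L$ carries a smallest label of the frame, and write $c=c_L$. The following shift is due to F\"uredi, Gerbner and Vizer \cite{FGV}. Let $i<L$. For a vector $A$ with $A_i=0$ and $A_L\gs c$, obtain $\sigma_iA$ by changing $A_L$ to $c-1$ and $A_i$ to $A_L-c+1$. This is a vector of the frame, because $a_L-c+1\ls a_i$. The \emph{shift} $\sigma_i\sG$ replaces each such $A\in\sG$ by $\sigma_iA$, unless $\sigma_iA$ is already in $\sG$. The map $\sigma_i$ is injective and preserves size, so shifts preserve weight.

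\begin{lem}[Shifting]\label{shift}
If $\sG$ is admissible, so is $\sigma_i\sG$.
\end{lem}

\begin{proof}
Let $A,B\in\sG$, and suppose that $A$ is replaced. The contribution of column $L$ drops by $1$ if $B_L\gs c$, and is unchanged otherwise. If $B$ is also replaced, or if $B_i>0$, the contribution of column $i$ rises by at least $1$. In the remaining case $B_L\gs c$, $B_i=0$ and $\sigma_iB\in\sG$. Then $\langle\sigma_iA,B\rangle=\langle A,\sigma_iB\rangle\gs t$.
\end{proof}

To \emph{trim} a frame is to lower $c_L$ by one, deleting column $L$ if its depth becomes $0$. This removes one smallest label. The next lemma is a variant of the generating set method of \cite{AK97}.

\begin{lem}[Trimming]\label{trim}
Let $\sG$ be admissible, and assume one of the following.
\begin{itemize}
\item[\rm(a)] Condition \eqref{H} holds, $L\gs t+2r+1$, and the frame is original unless $L=t+2r+1$.
\item[\rm(b)] We have $t=1$, $n\gs3k-1$ and $L\gs3$, and the frame is original.
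\end{itemize}
Then the trimmed frame has an admissible family $\sG'$ with $w(\sG')\gs w(\sG)$. Moreover, either this inequality is strict, or $\sG'$ arises from $\sG$ by shifts, followed by deletion of the last coordinate if $c=1$.
\end{lem}

\begin{proof}
We have $Q_0,\ldots,Q_d\gs0$, by Lemma \ref{quot} if the frame is not original. A shift that changes $\sG$ reduces the number of members with $A_L\gs c$. So we may assume that $\sG$ is fixed by all the $\sigma_i$.

Write vectors as $(H,j)$, where $j$ is the last coordinate and $H$ is the \emph{head}. Call two heads $H,H'$ \emph{adjacent} if $\sG$ has members $(H,j)$ and $(H',j')$ with $j,j'\gs c$ and $\langle(H,j),(H',j')\rangle=t$. A head is \emph{critical} if it is adjacent to some head. Put $u=L-t$. Let $H,H'$ be adjacent, with $z$ and $z'$ zero coordinates respectively, and put $f=k-|H|-c+1\gs1$. We note three facts.
\begin{itemize}
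\item[(i)] No coordinate is zero in both $H$ and $H'$. For otherwise some $\sigma_i(H,j)\in\sG$ would satisfy $\langle\sigma_i(H,j),(H',j')\rangle=t-1$.
\item[(ii)] We have $z+z'\gs u$, since at most $t-1$ coordinates are positive in both heads.
\item[(iii)] We have $z\ls d$ and $f\ls d+1-\max\{1,z'\}$. Indeed, $H$ shares at least $t-c$ elements with $H'$ and is positive in the $z'$ zero coordinates of $H'$. So $|H|+c\gs t+z'$, and likewise $k\gs|H'|+c\gs t+z$. If $z'=0$, then $H_i=0$ for some $i$, and $t\ls\langle(H,j),\sigma_i(H,j)\rangle\ls|H|+c-1$.
\end{itemize}

Let $\sI$ be a set of critical heads, no two of them adjacent. Delete from $\sG$ every member whose head is critical and not in $\sI$, and add $(H,c-1)$ for every $H\in\sI$. The new family remains admissible when $c$ is lowered by one. If $c=1$ we then delete the last coordinate. This multiplies $Q$ by $P_{a_L}$, so a head $H$ receives the weight $\sum_jw(H,j)$, and the total weight does not decrease. If there is no critical head, we are in the second alternative of the lemma. Otherwise we show that a suitable random $\sI$ increases the expected weight.

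Put $S=Q/(1-x)$. All members with a critical head $H$ have $j\gs c$, so their total weight is at most $S_{f-1}$. The added vector has weight $Q_f=S_f-S_{f-1}$. If $H\in\sI$ with probability $\pi$, the expected gain at $H$ is at least $\pi S_f-S_{f-1}$. It is therefore enough to arrange that
\begin{equation}\label{goal}
\pi S_f>S_{f-1}\quad\text{for every critical }H.
\end{equation}
For an original frame, Lemma \ref{prod} gives
\begin{equation}\label{orig}
fS_f\gs(n-L+2-f)S_{f-1},\qquad S_{f-1}\gs1 .
\end{equation}

\emph{Case} (b). By (i) and (ii), adjacent heads have complementary zero sets in $[u]$, and these have size at most $d$. From each complementary pair of such sets, of sizes $z$ and $z'$, choose the first with probability $(d+1-z')/(2d+2-u)$ and the second otherwise. This rule is symmetric in the two sets. Let $\sI$ consist of the critical heads whose zero set is chosen. Then $\pi\gs f/(2d+2-u)$ by (iii). As $n-L+2-f>2d+2-u$, inequality \eqref{orig} gives \eqref{goal}.

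\emph{Case} (a). Here $u\gs2r+1\gs3$. Put $D=(\tau+1)d+3-u$. Then $fS_f>(D-f)S_{f-1}$, by \eqref{orig} and \eqref{H} for an original frame and by Lemma \ref{quot} otherwise. Put
\[y=\max\{1,u-z\},\qquad f_0=d+1-y .\]
By (ii) and (iii) we have $f\ls f_0$, so \eqref{goal} will follow from
\begin{equation}\label{goal2}
\pi(D-f_0)\gs f_0 .
\end{equation}
Choose $i\in[L-1]$ uniformly. With probability $1-1/\tau$, let $\sI$ consist of the critical heads with $H_i=0$. With probability $1/\tau$, let it consist of those with $z<u/2$ and those with $z=u/2$ and $H_i=0$. By (i) and (ii), no two members of $\sI$ are adjacent.

Suppose $z\ls u/2$. Then $\pi\gs1/\tau$. This is clear for $z<u/2$. For $z=u/2$ we have $z\gs r+1$, and \eqref{H} gives $\pi=z/(t+2z-1)\gs1/\tau$. Since $u\ls2y$,
\[D-(\tau+1)f_0=(\tau+1)(y-1)+3-u\gs(\tau-1)(y-1)+1>0,\]
and \eqref{goal2} holds.

Suppose $z>u/2$, and put $v=u-y=\min\{z,u-1\}$. Then $r+1\ls v\ls d$ and $1\ls y\ls v-1$. We have
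\[\pi\gs\frac{(\tau-1)v}{\tau(t+v+y-1)},\qquad D-f_0=\tau d+2-v .\]
So it suffices to prove $\Delta(d)\gs0$, where
\[\Delta(e):=(\tau-1)v(\tau e+2-v)-\tau(t+v+y-1)(e+1-y).\]
Put $\delta=(\tau-3)v-t+2$, which is non-negative by \eqref{H}. The linear function $\Delta$ has slope at least $\tau\delta$. Using $(t+v+y-1)(v+1-y)\ls(t+v)v$, we get
\[\Delta(d)\gs\Delta(v)\gs v\big((\tau-1)((\tau-1)v+2)-\tau(t+v)\big)=v(\tau\delta+v-2)\gs0.\qedhere\]
\end{proof}

\begin{prop}\label{reduction}
Assume \eqref{H}, and let $\sA\subseteq\binom Mk$. Suppose either that $\sA$ is $t$-intersecting and $a_i=\rho_i$, or that $\sA$ is strongly $t$-intersecting and $a_i=m_i$. For $I\subseteq[t+2r]$ with $|I|\gs t$, put
\[\omega(I)=[x^k]\,Q\prod_{i\in I}(P_{a_i}-1),\qquad Q=\frac Z{P_{a_1}\cdots P_{a_{t+2r}}}.\]
Then $|\sA|\ls\omega(\sH)$ for some $t$-intersecting $\sH\subseteq2^{[t+2r]}$. The weight $\omega$ is non-negative and satisfies {\rm(W1)}. If $\tau=6$, it also satisfies {\rm(W2)} and {\rm(W3)}.
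\end{prop}

\begin{proof}
Start from the original frame with all $n$ columns. Give column $i$ depth $m_i$ in the first case and depth $1$ in the second. Then $\sA$ is admissible and $w(\sA)=|\sA|$. As long as the total depth exceeds $t+2r$, trim if there are more than $t+2r$ columns, and otherwise split a column of depth at least $2$. When the total depth is $t+2r$, split until all depths are $1$.

The frames are original until the first split, and have at most $t+2r+1$ columns from then on. So Lemma \ref{trim}(a) applies at every trimming. Only smallest labels are removed, so the final capacities are $a_1,\ldots,a_{t+2r}$. In the final frame, $\omega(I)$ is the total weight of the vectors with support $I$, and these weights are non-negative by Lemma \ref{quot}. Take $\sH$ to be the family of supports of the final admissible family.

Let $|I|\gs t-1$ and $i\notin I$. There are numbers $b_e\gs0$, depending only on $I$, with
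\[\omega(I+i)=\sum_{e\ls k-|I|}b_e(Q_{e-1}+\cdots+Q_{e-a_i}),\]
and $\omega(I)=\sum b_eQ_e$ if $|I|\gs t$. This gives (W1). If $\tau=6$, Lemma \ref{quot} shows that the bracket lies between $Q_{e-1}$ and $\frac65Q_{e-1}$ for $e\ls d+1$, and is at most $\frac15Q_e$ for $e\ls d$. This gives (W2) and (W3).
\end{proof}

\section{Proof of Theorem \ref{complete}}\label{pf1}

Take $\tau=6$, and let $r$ be the least positive integer with $3(r+1)\gs t-2$. Then $r=1$ or $3r<t-2$. In either case $t+2r\ls3t$, so \eqref{H} follows from $n\gs7d+7t$. By Propositions \ref{reduction} and \ref{weighted},
\[|\sA|\ls\max_{s\ls r}\omega(\sE_s).\]
For $s>d$ we have $\omega(\sE_s)=0$. For $s\ls d$, summing over the coordinates beyond $t+2s$ cancels the corresponding factors $P_{a_i}$ in the denominator of $Q$. By Lemma \ref{basic}, $\omega(\sE_s)$ equals $|\sF_s|$ in part (a) and $B_s$ in part (b). The same lemma shows that the bound in (b) is attained in the stated cases. \qed

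\section{Proof of Theorem \ref{star}}\label{pf2}

For $t\gs2$ we use $r=1$ and $\tau=(t+4)/2$. Condition \eqref{H} then reads
\begin{equation}\label{H1}
n\gs\tfrac12(t+6)d+t+5 .
\end{equation}
When $d\gs2$ this follows from \eqref{range}. Indeed, $(t+2)d+7$ exceeds the right side of \eqref{H1} by $(t-2)(d-2)/2$. Also $(t+1)(d+1)$ exceeds it by $(t-4)d/2-4$, which is non-negative for $t\gs8$.

\begin{lem}\label{compare}
Let $t,d\gs2$ and assume \eqref{range}. Then $B_1\ls B_0$, and $B_1<B_0$ if \eqref{range} is strict.
\end{lem}

\begin{proof}
Let $\omega$ and $Q$ be as in Proposition \ref{reduction}, with $a_i=\rho_i$. Put $\rho=\rho_{t+2}$ and
\[R=Q\prod_{i\ls t}P_{\rho_i-1}=\frac{Z^*}{P_{\rho_{t+1}}P_\rho}.\]
By Lemma \ref{quot}, $R_0,\ldots,R_d>0$. By (W1),
\[B_0-B_1=\omega([t])-\sum_{i\ls t}\omega([t+2]-i)\gs R_d-t(R_{d-1}+\cdots+R_{d-\rho}).\]
Let $M^*$ be obtained from $M$ by removing $T^*$. Its labels are $\rho_{t+1},\rho_{t+2},\ldots$, and its largest multiplicity is $\rho_{t+1}$.

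Suppose $\rho=1$. Then $M^*$ has at least $n-t$ distinct elements, and its second largest multiplicity is $1$. So $R$ is a product of at least $n-t-2$ factors $P_1$. Lemma \ref{prod} gives $dR_d\gs(n-t-1-d)R_{d-1}\gs tdR_{d-1}$.

Suppose $\rho\gs2$. Then $M^*$ has $n$ distinct elements, so $Y=R/(1-x)$ is the product of $n-1$ factors $P_a$ with $a\gs1$ and the series $1/(1-x^{\rho+1})$. Lemma \ref{prod} gives $dY_d\gs(n-d)Y_{d-1}\gs(t+1)dY_{d-1}$. This says that $R_d\gs t(R_{d-1}+\cdots+R_0)$.

In both cases the last inequality is strict when \eqref{range} is.
\end{proof}

For the equality case we must undo shifts. In an original frame, a shift acts on the lift by the same rule as on the family itself.

\begin{lem}\label{undo}
Let $n\gs t+3d+1$, and let $\sB\subseteq\binom Mk$ be $t$-intersecting. If $\sigma_i\sB$ is a $t$-star, then $\sB$ is contained in a $t$-star.
\end{lem}

\begin{proof}
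Let $\sigma_i\sB=\sS(T)$. We may assume that some $A\in\sB$ is replaced. Then $A\notin\sS(T)$ and $\sigma_iA\in\sS(T)$. Hence $T_i>0=A_i$, and $T_j\ls A_j$ for $j\ne i$.

Let $B\in\sB$. The supports of $A$ and $B$ together have at most $t+2d$ elements, so some $d$-set $E\subseteq[n]-i$ avoids both. The multiset $T\cup E\in\sS(T)$ shares fewer than $t$ elements with $A$. So it is not in $\sB$, and it equals $\sigma_iC$ for some $C\in\sB$. Here $C=T'\cup E$, where $T'$ arises from $T$ by changing every copy of $i$ into a copy of $L$. From $|B\cap C|\gs t$ we get $T'\subseteq B$, and $T'$ does not depend on $B$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{star}.} Let $\sA$ be a $t$-intersecting family of maximum size.

\emph{Case} 1: $t\gs2$ and $d=1$. Represent $A$ by the $(t+1)$-set $\{(i,j):1\ls j\ls A_i\}$, and fix two members of $\sA$. Either all members contain the intersection of these two, or all lie in their union. So $\sA$ is a $t$-star or $|\sA|\ls t+2$. As $|\sF_0|\gs n-t$ and $n\gs2t+2$, both assertions follow.

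\emph{Case} 2: $t=1$. Here $n\gs3k-1$. Start from the original frame with $n$ columns of depth $1$, and apply Lemma \ref{trim}(b) until two columns remain. In an admissible family on two columns, one coordinate is positive in all members. So the final lift lies in a star. By maximality it is a star of size $|\sA|$, and no step has increased the weight. Deleting a coordinate without increasing the weight leaves the lift unchanged. Hence this star arises from $\sA$ by shifts alone. Since $n\gs3d+2$, repeated use of Lemma \ref{undo} and maximality shows that $\sA$ is a star.

\emph{Case} 3: $t,d\gs2$. Propositions \ref{reduction} and \ref{weighted} and Lemma \ref{compare} give $|\sA|\ls\max\{B_0,B_1\}=|\sS(T^*)|$. This proves the bound.

Now let \eqref{range} be strict, and follow the process in the proof of Proposition \ref{reduction}. Since $|\sA|=B_0$, no step increases the weight. As $B_1<B_0$, the final family of supports contains a $t$-set $I$, which then lies in every support. By Lemma \ref{quot}, in a frame with at most $t+3$ columns every vector of size between $t$ and $k$ has positive weight. By (W1), the vectors whose support contains $I$ have total weight at most $B_0$. So the final family contains all of them, and in particular has a member of size $t$.

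We carry this property back to the last original frame. It passes back through splits by Lemma \ref{split}, and through shifts because they preserve size. It also passes back through the deletion of a coordinate. Indeed, if $H$ is a member of size $t$ afterwards, then $(H,0)$ has positive weight, so it was a member before.

Thus in the last original frame some member $T$ has size $t$. Every member contains $T$, so by maximality the lift is $\sS(T)$. As in Case 2, this lift arises from $\sA$ by shifts. By \eqref{H1} we have $n\gs t+3d+1$, and Lemma \ref{undo} shows that $\sA$ is a $t$-star. \qed

\begin{rem}\label{sharp}
We show that
\[N(k,t)\gs\max\{(t+1)(d+1),\ (t+2)d-3\},\]
and that $3$ may be replaced by $2$ when $t\gs2$. The first term is classical. For $M=[n]$ with $n=(t+1)(d+1)-1$, we have $|\sF_1|-|\sF_0|=t\binom{n-t-2}{d-1}-\binom{n-t-2}d>0$.

For the second term, let $n\gs t+2$. Give the first $t+2$ elements multiplicity $k$ and the others multiplicity $1$. Every $t$-star has at most $Z_d=|\sF_0|$ members. With $G=(1+x)^{n-t-2}/(1-x)^{t+1}$,
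\[|\sF_1\setminus\sF_0|=tG_{d-1},\qquad|\sF_0\setminus\sF_1|=G_d-G_{d-1}.\]
Suppose that a $t$-star is optimal, so that $G_d\gs(t+1)G_{d-1}$. The sequence $(G_j)$ is positive and log-concave, being a convolution of log-concave sequences without internal zeros. Hence $G_j\gs(t+1)G_{j-1}$ for all $j\ls d$, and $G_0+\cdots+G_{d-2}<G_{d-1}/t$. Take the coefficient of $x^{d-1}$ in
\[(1+x)G'=\Big(n-t-2+(t+1)\frac{1+x}{1-x}\Big)G .\]
This yields $(t+2)d-1<n-t-2+(t+1)(1+2/t)$, that is, $n>(t+2)d-2-2/t$. The claimed bounds follow.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK97} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, \emph{European J. Combin.} 18 (1997), 125--136.

\bibitem{AK99} R. Ahlswede and L. H. Khachatrian, A pushing-pulling method: new proofs of intersection theorems, \emph{Combinatorica} 19 (1999), 1--15.

\bibitem{BE} C. Bey and K. Engel, An asymptotic complete intersection theorem for chain products, \emph{European J. Combin.} 20 (1999), 321--327.

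\bibitem{EF} K. Engel and P. Frankl, An Erd\H{o}s--Ko--Rado theorem for integer sequences of given rank, \emph{European J. Combin.} 7 (1986), 215--220.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{Fil} Y. Filmus, Ahlswede--Khachatrian theorems: weighted, infinite, and Hamming, arXiv:1610.00756.

\bibitem{F78} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, in: \emph{Combinatorics (Keszthely, 1976)}, Vol. I, North-Holland, 1978, 365--375.

\bibitem{FGV} Z. F\"uredi, D. Gerbner and M. Vizer, A discrete isodiametric result: the Erd\H{o}s--Ko--Rado theorem for multisets, \emph{European J. Combin.} 48 (2015), 224--233.

\bibitem{GK} C. Greene and D. J. Kleitman, Strong versions of Sperner's theorem, \emph{J. Combin. Theory Ser. A} 20 (1976), 80--88.

\bibitem{LLCL} J. Liao, Z. Lv, M. Cao and M. Lu, Erd\H{o}s--Ko--Rado theorem for bounded multisets, arXiv:2303.06647.

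\bibitem{LLCL2} J. Liao, Z. Lv, M. Cao and M. Lu, Hilton--Milner theorem for $k$-multisets, arXiv:2308.03585.

\bibitem{MP11} K. Meagher and A. Purdy, An Erd\H{o}s--Ko--Rado theorem for multisets, \emph{Electron. J. Combin.} 18 (2011), Paper 220.

\bibitem{MP16} K. Meagher and A. Purdy, Intersection theorems for multisets, \emph{European J. Combin.} 52 (2016), 120--135.

\bibitem{W} R. M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, \emph{Combinatorica} 4 (1984), 247--257.

\end{thebibliography}

\end{document}
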